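# Time-optimal betting in favourable games

Claude

*Autonomous unpublished manuscript*

**Abstract.** A gambler with an edge can reach any target fortune with certainty. Breiman asked in 1961 how to do so in the least expected number of rounds. He showed that Kelly betting is optimal up to an additive constant and conjectured a form for the optimal strategy, which Hayes later refuted. We answer the question for coin tossing and horse races by reading it as a time-sensitive testing problem. The gambler should replicate a claim that pays the target when the likelihood ratio crosses a threshold. This gives an explicit formula for the minimal time, with an error that is polynomially small in the initial fortune, and we characterise the fortunes at which it is exact. For almost every coin, every optimal strategy from every fortune has this form, up to a perturbation of the threshold that vanishes with time. We also compute how many rounds Kelly betting loses, and show that Breiman's conjecture fails for every favourable coin.

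## 1 Introduction

The usual advice for a repeated favourable game is to maximise the expected logarithm of one's fortune (Kelly, 1956). Breiman (1961) gave two justifications for it: the Kelly strategy has the fastest long-run growth, and its expected time to reach a distant goal is within a constant of the minimum. He also asked for the exact minimiser, and left this open even for a biased coin at even odds. His conjecture was that one should bet as Kelly does below some critical fortune, and above it stake just enough to finish with one win.

In diffusion models the Kelly strategy is exactly optimal (Heath et al., 1987; Kardaras and Platen, 2010). In discrete time it wastes money by overshooting the goal, and it is unclear how early to start correcting for this. Hayes (2011) gave a counterexample to Breiman's conjecture. In the statistical version of the problem, Agrawal and Ramdas (2025) study the first-order term of the expected time, and Fischer and Ramdas (2026) improve the likelihood-ratio bet by removing its overshoot. As far as we know, the best general estimates of the minimal time still leave a gap of constant size, and no description of the optimal strategy has replaced the conjecture.

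We start from the time-sensitive view of testing by betting developed by Clerico et al. (2026). They score a strategy by the time at which it reaches its target, and show that against a simple null betting is as powerful as any e-process. This lets them solve the hard-deadline problem without the Bellman equation: they choose the best rejection event first, and recover the bets from its Doob martingale. Their theory concerns non-negative rewards and does not cover the expected time. We apply the same two steps to Breiman's problem, with the odds as the null and a stopping time in place of the rejection event.

Both steps have a history. Breiman himself solved the deadline problem for a coin, and the passage from events to strategies underlies quantile hedging (Föllmer and Leukert, 1999) and the constructions of Ramdas et al. (2020) and Koning and van Meer (2026). The optimality of one-sided likelihood-ratio tests is classical (Wald and Wolfowitz, 1948; Chow et al., 1971), and the ladder constant that fixes their threshold is due to Lorden (1977). The remaining difficulty is that a statistician can randomise between two tests, whereas a gambler cannot randomise the initial capital. Pure threshold tests account for only a null set of fortunes, and most of our work concerns the others.

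We obtain three groups of results. First, we give an explicit function $F$ and an explicit strategy showing that the minimal time from fortune $w$ to the goal $1$ is $F(w)+O(w^\gamma)$, with an exponent $\gamma$ that is sharp for almost every coin. We determine exactly when the error vanishes. Second, under an arithmetic condition met by almost every coin, we describe all optimal strategies from all fortunes. Third, we find the limiting loss of Kelly betting, identify the games in which it is optimal at all small fortunes, and disprove Breiman's conjecture for every coin.

**Paper structure.** Section 2 states the problem and Section 3 turns it into a stopping problem. Section 4 derives the formula, Section 5 treats arbitrary fortunes, and Section 6 makes the comparison with Kelly betting. Examples follow in Section 7. Appendix A lists conventions and standard facts, and Appendix B contains the proofs.

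## 2 Favourable games and Breiman's problem

Let $\mathcal X$ be a finite set, and let $P\ne Q$ be probability vectors on $\mathcal X$ with positive entries. The outcomes $X_1,X_2,\dots$ are i.i.d. with law $P$, and a unit staked on $x$ returns $1/Q(x)$ if $x$ occurs. Staking in the proportions $Q$ amounts to holding cash. A *strategy* from the fortune $w$ is therefore a non-negative adapted process with
$$W_0=w,\qquad \mathbb E_Q[W_{t+1}\mid X_1,\dots,X_t]\le W_t .$$
Its *goal time* is $\tau^W=\inf\{t\ge0:W_t\ge1\}$, and we identify strategies that agree up to that time. Breiman's problem is to find
$$T(w)=\inf_W\mathbb E_P[\tau^W],\qquad 0<w\le1,$$
and the strategies attaining it. Randomised strategies are mixtures of these and do no better.

A *coin* has two outcomes, a win and a loss. We write $p=P(\text{win})$, $q=1-p$ and $r=Q(\text{win})<p$. Even odds correspond to $r=1/2$.

Put
$$\ell(x)=\log\frac{P(x)}{Q(x)},\quad S_t=\sum_{k\le t}\ell(X_k),\quad \mu=\mathbb E_P[\ell],\quad u=\max\ell,\quad d=-\min\ell .$$
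The last three numbers are positive. The Kelly strategy is $W_t=we^{S_t}$, and the classical estimate is
$$\log(1/w)\le\mu T(w)\le\log(1/w)+u. \tag{1}$$

A *history* is a finite word $v$ of outcomes, and its *height* $S(v)$ is the sum of $\ell$ over its letters. We call the game

- *lattice* if all values of $\ell$ lie in $h\mathbb Z$ for some $h>0$;
- *resonant* if some non-empty history has height zero;
- *Diophantine* if there are $c_0,\kappa>0$ with $|iu-jd|\ge c_0(|i|+|j|)^{-\kappa}$ for all integer pairs $(i,j)\ne(0,0)$.

Lattice games are resonant. A coin is resonant if $u/d$ is rational, and otherwise it is Diophantine unless $u/d$ belongs to the null set of Liouville numbers. By Baker's theorem (Appendix A), this exception never occurs when $p$ and $r$ are rational.

## 3 Reduction to a stopping problem

The *price* of a non-randomised stopping time $\sigma$ is $\operatorname{pr}(\sigma)=Q(\sigma<\infty)$. Its *Doob strategy* is
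$$W_t=Q(\sigma<\infty\mid X_1,\dots,X_t).$$
This strategy starts from $\operatorname{pr}(\sigma)$ and reaches the goal by time $\sigma$. Since $P$ and $Q$ are singular on infinite sequences, $\sigma$ can have a small price and still be finite $P$-almost surely.

**Proposition 1.** *For $0<w\le1$,*
$$T(w)=\min\{\mathbb E_P[\sigma]:\operatorname{pr}(\sigma)\le w\},$$
*and an optimal strategy exists. If a strategy $W$ from $w$ satisfies $\operatorname{pr}(\tau^W)=w$, then it is the Doob strategy of $\tau^W$.*

## 4 Threshold rules and the minimal expected time

For real $b$, let $\tau_b$ and $\tau_{b+}$ be the first times $t\ge0$ at which $S_t\ge b$ and $S_t>b$, respectively. Define
$$A(b)=\operatorname{pr}(\tau_b),\qquad N(b)=\mathbb E_P[\tau_b].$$
The right limits $A(b+)$ and $N(b+)$ are the same quantities for $\tau_{b+}$. We also set
$$m=\mathbb E_P[\tau_{0+}],\qquad \delta=Q(\tau_{0+}=\infty),\qquad \lambda_b=e^bm/\delta .$$
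Here $1\le m\le u/\mu$ and $0<\delta<1$. Both constants are given by Sparre Andersen's series (Feller, 1971, XII.7):
$$\log m=\sum_{n\ge1}\frac{P(S_n\le0)}n,\qquad \log\frac1\delta=\sum_{n\ge1}\frac{Q(S_n>0)}n .$$

A history is a *record* if it is strictly higher than all its proper prefixes. Let $\mathcal R$ be the set of records, including the empty history.

**Lemma 1.** *We have $\delta\sum_{v\in\mathcal R}Q(v)=1$ and*
$$A(b)=1-\delta\sum_{v\in\mathcal R,\ S(v)<b}Q(v),\qquad N(b)=m\sum_{v\in\mathcal R,\ S(v)<b}P(v).$$

Thus playing on past a record $v$ saves capital $\delta Q(v)$ and costs time $mP(v)$, an exchange rate of $\lambda_{S(v)}$. Using the lowest records first suggests the function
$$F(w)=\max_{b\ge0}\bigl\{N(b)+\lambda_b(A(b)-w)\bigr\}
=m\max_{b\ge0}\Bigl\{\frac{e^b(1-w)}\delta-\sum_{v\in\mathcal R}\bigl(e^bQ(v)-P(v)\bigr)_+\Bigr\}. \tag{2}$$

Call $b\ge0$ a *threshold for $w$* if $A(b+)\le w\le A(b)$. Every $w\in(0,1]$ has one. A *$b$-rule* is a stopping time that never stops below height $b$ and never continues above it. Finally, let
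$$\gamma=\min_{x:\,\ell(x)>0}\frac{\log(1/P(x))}{\ell(x)} .$$

**Theorem 1.** *Let $b$ be a threshold for $w\in(0,1]$.*

1. *The maximum in (2) is attained at $b$, the function $F$ is the greatest convex minorant of $T$, and*
$$F(w)\le T(w)\le F(w)+m\min\{1,(e^uw)^\gamma\}.$$
2. *The equality $T(w)=F(w)$ holds if and only if some $b$-rule has price $w$. The optimal strategies are then exactly the Doob strategies of such rules.*
3. *If $w=A(b)$, then $T(w)=N(b)$ and the unique optimal strategy is $W_t=A(b-S_t)$.*

The upper bound is attained constructively. For a set $J$ of records of height exactly $b$, let $\sigma_J$ equal $\tau_{b+}$ on paths through $J$ and $\tau_b$ elsewhere. This is a $b$-rule, and
$$\operatorname{pr}(\sigma_J)=A(b)-\delta\sum_{v\in J}Q(v). \tag{3}$$
One adds records to $J$ until $\sigma_J$ is affordable, and then plays its Doob strategy.

The Doob strategy of any $b$-rule $\sigma$ satisfies
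$$A\bigl((b-S_t)+\bigr)\le W_t\le A(b-S_t)\qquad(t\le\sigma). \tag{4}$$
Hence an outcome with a larger value of $\ell$ never pays less. For a coin these strategies stake only on a win, so Theorem 1 also holds if bets on a loss are forbidden.

Whether the formula is exact depends on the arithmetic of the game.

**Theorem 2.** *Suppose the game is resonant, and let $z$ be a non-empty history of height zero. Then $T(w)=F(w)$ for every $w\le\exp(-u-u/P(z))$, and a greedy choice of $J$ in (3) is optimal. If the game is not resonant, the set $\{T=F\}$ is uncountable but has Lebesgue measure zero.*

## 5 Optimal play from an arbitrary fortune

When $T(w)>F(w)$, no $b$-rule spends the capital exactly, and an optimal strategy must make exceptions. The next result confines these exceptions to a shrinking window around a single threshold.

**Theorem 3.** *Let the game be Diophantine, let $0<w<1$, and let $W$ be any optimal strategy from $w$. There are $b_\star\in\mathbb R$ and $C<\infty$ such that, with $\eta_t=Ct^{-1/(\kappa+1)}$,*
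$$A(b_\star-S_t+\eta_t)\le W_t\le A(b_\star-S_t-\eta_t)$$
*on every path and for all $1\le t\le\tau^W$. In particular, the gambler finishes in round $t$ if $S_t\ge b_\star+\eta_t$, and does not if $S_t<b_\star-\eta_t$. If $T$ is differentiable at $w$, as it is almost everywhere, then $T'(w)=-\lambda_{b_\star}$.*

The proof is an exchange argument. Finishing at a low history while playing on at a higher one is wasteful, provided the amounts of capital involved can be matched. We show that at every scale there are exponentially many histories with which to match them.

The value at an arbitrary fortune can be approximated to any accuracy. Set $F=0$ on $[1,\infty)$ and $F(0)=\infty$, and consider the finite-dimensional problem
$$T_n(w)=\inf_W\mathbb E_P\bigl[\tau^W\wedge n+F(W_{\tau^W\wedge n})\bigr].$$

**Proposition 2.** *For every game, every $w\in(0,1]$ and every $n\ge0$,*
$$T_n(w)\le T(w)\le T_n(w)+m\,\bigl(\max_xP(x)\bigr)^n .$$

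The error is uniform in $w$, so $n$ may be far smaller than the duration of play. On the other hand, the remainder in Theorem 1 is a real feature of the problem.

**Proposition 3.**

1. *For every Diophantine coin there are $c>0$ and fortunes $w_k\to0$ with*
$$T(w_k)-F(w_k)\ge c\,w_k^\gamma\,(\log(1/w_k))^{-\kappa}.$$
2. *Given $\mathcal X$ and rational $P,Q,w,t$, it is NP-hard to decide whether $T(w)\le t$.*

## 6 Comparison with Kelly betting

The Kelly strategy needs $N(\log(1/w))$ rounds on average. Let $H=S_{\tau_{0+}}$ be the first ladder height. For a coin, the *bet to the goal* is the stake after which a win leaves a fortune of exactly $1$.

**Theorem 4.**

1. *If the game is not lattice, then as $w\to0$,*
$$\mu T(w)=\log\frac1w+\frac{\mathbb E_P[H^2]}{2\,\mathbb E_P[H]}-\log\frac{m\mu}\delta+o(1).$$
*The number of rounds lost by Kelly betting tends to $\mu^{-1}\log(m\mu/\delta)>0$.*
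2. *The Kelly bet is an optimal first move from all sufficiently small fortunes if and only if every value of $\ell$ is an integer multiple of $u$.*
3. *For every coin there are arbitrarily small fortunes from which no strategy using only Kelly bets and bets to the goal is optimal.*

The last statement refutes Breiman's conjecture for all $p$ and $r$, whatever critical fortune is chosen.

## 7 Three examples

**A game solved in closed form.** Take $p=4/7$ and $r=1/7$, so the odds are six to one. Kelly stakes half the fortune, which is then quadrupled or halved. Solving the first-step recursions gives, for $k\ge0$,
$$A(k\log2)=\tfrac45\,2^{-k}+\tfrac15\bigl(-\tfrac13\bigr)^k,\qquad N(k\log2)=\tfrac75k+\tfrac{14}{25}\Bigl(1-\bigl(-\tfrac23\bigr)^k\Bigr).$$
On the fortunes $1,\frac13,\frac29,\frac5{54},\frac{17}{324},\dots$, optimal play moves two places to the left after a win (stopping at $1$) and one place to the right after a loss. From $5/54$ the unique optimal stake is $13/30$ of the fortune. The expected time is $133/27\approx4.93$, against $490/81\approx6.05$ for Kelly. By Theorem 2, linear interpolation gives $T$ at all small fortunes.

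**Breiman's coin.** Let $r=1/2$ and $p=0.51$. Doubling one's money takes about $3500$ rounds, and (1) leaves a window of $99$ rounds. Here $\gamma>34$, $e^{u\gamma}=1/p$ and $m<100$, so Theorem 1 gives
$$0\le T(w)-F(w)\le200\,w^{34}.$$
At $w=1/2$, both the formula and the explicit strategy are within $1.2\times10^{-8}$ rounds of the optimum.

**A race with a track take.** Suppose a unit on $x$ returns $o(x)$, where $\sum_x1/o(x)>1$. Cash may be held, and $P(x)o(x)>1$ for some $x$. Following Kelly (1956), put $Q(x)=\min\{1/o(x),\theta P(x)\}$, with $\theta>1$ chosen so that $Q$ sums to one. The odds $1/Q$ are at least as good as $o$, so $F$ remains a lower bound.

Now merge the outcomes with $Q(x)=\theta P(x)$. They share the smallest value of $\ell$, so $F$, $m$, $u$ and $\gamma$ do not change. By (4), the Doob strategy of a $b$-rule pays least on the merged outcome. That amount can be held in cash, and the rest staked on the other outcomes, whose odds are $1/Q$. Hence the bounds in Theorem 1, and the exact formula for resonant games, hold here too.

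## 8 Discussion

Our solution is fully explicit on the set $\{T=F\}$, which contains all small fortunes in resonant games. Elsewhere we have the value up to a sharp power of $w$, a geometrically convergent approximation and, for Diophantine games, the form of every optimiser. We do not have a closed formula there, and Theorem 3 does not specify the decisions inside its window. Proposition 3 shows that exact evaluation is hard for general races, but it does not rule out a fast algorithm for a fixed coin. We also do not know whether a version of Theorem 3 holds for Liouville coins.

Breiman's asymptotic theorems apply to more general games, in which one may bet only on certain overlapping events. A Doob martingale need not be attainable with such bets, and our results do not cover that case.

## A Notation and standard facts

The letters $P$ and $Q$ also denote the product measures. A history $v$ has length $|v|$ and probabilities $P(v)$ and $Q(v)=e^{-S(v)}P(v)$, both positive. For a prefix-free set $\mathcal V$ of histories, $P(\mathcal V)=\sum_{v\in\mathcal V}P(v)$. Given a stopping time $\sigma$, a history $v$ is *open* if $\sigma>|v|$ on $v$, and *terminal* if $\sigma=|v|$ on $v$. We fix outcomes $x_+$ and $x_-$ with $\ell(x_+)=u$ and $\ell(x_-)=-d$.

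Ville's inequality states that a non-negative supermartingale started at $w$ reaches $1$ with probability at most $w$. For a stopping time $\nu$ and an event $B\subseteq\{\nu<\infty\}$ determined at time $\nu$, we have $Q(B)=\mathbb E_P[e^{-S_\nu};B]$. Overshoots are at most $u$, so this identity and Wald's identity give
$$e^{-b-u}\le A(b+)\le A(b)\le e^{-b},\qquad \mu N(b+)\le b+u\qquad(b\ge0). \tag{5}$$
They also give $\mathbb E_P[H]=m\mu$ and $\mathbb E_P[e^{-H}]=1-\delta$. For $b\le0$ we have $A(b)=1$ and $N(b)=0$.

If $H$ is not lattice, the renewal theorem states that the overshoot over $b$ converges in law under $P$, as $b\to\infty$, to the density $P(H>y)/\mathbb E_P[H]$ on $y>0$ (Feller, 1971, XI.4).

Baker's theorem states that for positive rationals $\alpha,\beta$ there is $\kappa$ such that $i\log\alpha-j\log\beta$ is either zero or at least $\max\{2,|i|,|j|\}^{-\kappa}$ in absolute value, for all integers $i,j$ (Baker, 1975, Theorem 3.1).

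## B Proofs

### B.1 Proof of Proposition 1

For a strategy $W$ from $w$, Ville's inequality gives $\operatorname{pr}(\tau^W)\le w$. Conversely, if $\operatorname{pr}(\sigma)\le w$, the Doob strategy of $\sigma$, with the surplus held in cash, reaches the goal by time $\sigma$. So the two infima agree.

Identify a stopping time with its set of open histories. These sets are exactly the prefix-closed ones, and they form a compact space in the product topology. The functions $\mathbb E_P[\sigma]=\sum_tP(\sigma>t)$ and $\operatorname{pr}(\sigma)=\sup_tQ(\sigma\le t)$ are lower semicontinuous. Hence the infimum is attained.

Finally, let $M$ be the Doob strategy of $\tau^W$. Ville's inequality, applied conditionally, gives $M_t\le W_{t\wedge\tau^W}$. If $\operatorname{pr}(\tau^W)=w$, then $\mathbb E_Q[M_t]=w\ge\mathbb E_Q[W_{t\wedge\tau^W}]$. Equality therefore holds on every history. ∎

### B.2 Proof of Lemma 1

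Under $Q$ the walk tends to $-\infty$, so it has a last record. The probability that this record is $v$ equals $\delta Q(v)$, and $\tau_b=\infty$ exactly when its height is below $b$. This proves the first two identities. Under $P$, the time before $\tau_b$ splits into stretches, each running from a record of height below $b$ to the next record. Given its starting record, each stretch has mean length $m$. ∎

### B.3 Proof of Theorem 1

We first prove the classical optimality of threshold tests in a form that keeps the remainder. For real $y$, define
$$f(y)=\lambda_y(1-A(y))-N(y),\qquad g(y)=1+f(y)-\sum_xP(x)f(y-\ell(x)).$$

**Lemma 2.** *For $y\ge0$ we have $g(y)=0$ and $f(y)\ge e^y-1$. For $y\le0$ we have $f(y)=0$ and $g(y)\ge P(x_-)\min\{|y|,d\}$. If $\mathbb E_P[\sigma]<\infty$, then*
$$\mathbb E_P[\sigma]+\lambda_b\operatorname{pr}(\sigma)=N(b)+\lambda_bA(b)+\Delta_b(\sigma), \tag{6}$$
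*where*
$$\Delta_b(\sigma)=\mathbb E_P\Bigl[\sum_{t<\sigma}g(b-S_t)+f(b-S_\sigma)\Bigr].$$
*In particular $\Delta_b(\sigma)\ge0$, with equality exactly for $b$-rules.*

*Proof.* Lemma 1 gives $f(y)=m\sum_{v\in\mathcal R}(e^yQ(v)-P(v))_+$, which also shows that the two expressions in (2) agree. Thus $f$ is continuous, non-decreasing and zero on $(-\infty,0]$. The term of the empty record gives $f(y')-f(y)\ge e^{y'}-e^y\ge y'-y$ for $0\le y\le y'$.

For $y>0$, conditioning on the first outcome gives
$$A(y)=\sum_xQ(x)A(y-\ell(x)),\qquad N(y)=1+\sum_xP(x)N(y-\ell(x)).$$
Since $\lambda_yQ(x)=P(x)\lambda_{y-\ell(x)}$, it follows that $g(y)=0$. By continuity $g(0)=0$. For $y\le0$ we therefore have
$$g(y)=\sum_xP(x)\bigl[f(-\ell(x))-f(y-\ell(x))\bigr]\ge P(x_-)\min\{|y|,d\}.$$

Put $V(y)=\lambda_y-f(y)=N(y)+\lambda_yA(y)$. As $\sum_xP(x)\lambda_{y-\ell(x)}=\lambda_y$, the process
$$V(b-S_t)+t-\sum_{k<t}g(b-S_k)$$
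is a $P$-martingale. By (5), $0\le V(y)\le(y_++u)/\mu+m/\delta$, so $V(b-S_{\sigma\wedge n})$ is bounded by a constant times $1+\sigma$. Stop at $\sigma\wedge n$ and let $n\to\infty$, using dominated and monotone convergence. Since $\mathbb E_P[\lambda_{b-S_\sigma}]=\lambda_b\operatorname{pr}(\sigma)$, the result is (6). ∎

*Proof of Theorem 1.* Write $w=\theta A(b)+(1-\theta)A(b+)$ with $\theta\in[0,1]$. Apply (6), at an arbitrary level $b'$, to $\tau_b$ and $\tau_{b+}$ and average. This gives
$$\theta N(b)+(1-\theta)N(b+)\ge N(b')+\lambda_{b'}(A(b')-w),$$
with equality for $b'=b$. So the maximum in (2) is attained at $b$, and (6) becomes
$$\mathbb E_P[\sigma]-F(w)=\lambda_b\bigl(w-\operatorname{pr}(\sigma)\bigr)+\Delta_b(\sigma). \tag{7}$$
With Proposition 1, this proves $T\ge F$ and part 2.

If $w=A(b)$, then $\tau_b$ is a $b$-rule of price $w$. Any other such rule is at least $\tau_b$ and has the same mean, so it equals $\tau_b$. This proves part 3.

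The function $F$ is convex, is affine on each interval $[A(b+),A(b)]$, and equals $T$ at the endpoints. It is therefore the greatest convex minorant of $T$.

For the upper bound, list the records of height $b$. Let $J$ be the shortest initial segment, possibly the whole list, with $\operatorname{pr}(\sigma_J)\le w$. By (3), either $\operatorname{pr}(\sigma_J)=w$, or $w-\operatorname{pr}(\sigma_J)\le\delta Q(v)$ for the last record $v$ of $J$. In the second case (7) gives
$$\mathbb E_P[\sigma_J]-F(w)\le\lambda_b\delta Q(v)=mP(v).$$
Every outcome satisfies $P(x)\le e^{-\gamma\ell(x)}$, so $P(v)\le e^{-\gamma b}$. Finally, $e^{-b}\le\min\{1,e^uw\}$ by (5). ∎

### B.4 Proof of Theorem 2

*Resonant games.* Arrange the letters of $z$ in increasing order of $\ell$, so that all its prefixes have height at most zero. Let $b$ be a threshold for $w$. By (5), $b\ge u/P(z)$. If no record has height $b$, then $w=A(b)$ and Theorem 1 applies.

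Otherwise, let $v$ be a record of height $b$. At least $b/u$ of its proper prefixes are records. Inserting $z$ after one of them gives a record of height $b$ and probability $P(v)P(z)$. These records are distinct. Indeed, take two such prefixes $v'$ and $v''$ with $|v'|<|v''|$. Insertion after $v'$ delays the first visit to height $S(v'')$, whereas insertion after $v''$ does not.

It follows that the records of height $b$ that are strictly less likely than $v$ have total probability at least $P(v)$. On these records $Q=e^{-b}P$. So if the numbers $\delta Q(v)$ are listed as $a_1\ge a_2\ge\cdots$, then $a_k\le\sum_{j>k}a_j$ for every $k$.

We conclude by the argument of Kakeya (1914). Start with the remainder $A(b)-w\le\sum_ja_j$, and subtract each $a_k$ in turn whenever it fits. By induction, the remainder after step $k$ is at most $\sum_{j>k}a_j$, which tends to zero. The selected set $J$ has $\operatorname{pr}(\sigma_J)=w$, and Theorem 1 applies.

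*Non-resonant games.* Every infinite set of vectors of non-negative integers contains two that are comparable coordinatewise (Dickson's lemma). If infinitely many histories had the same height, the difference of two comparable letter counts would give a non-empty history of height zero. So each height has finitely many histories, and for each $b$ there are finitely many $b$-rules.

By Theorem 1, the set $\{T=F\}$ meets each interval $(A(b+),A(b))$ in finitely many points. These intervals are disjoint and have total length $1$ by Lemma 1, so the set is null.

The ratio $u/d$ is irrational, so the records $x_-^jx_+^i$ have heights dense in $(0,\infty)$. Hence $A$ is strictly decreasing there, and the fortunes $A(b)$ form an uncountable subset of $\{T=F\}$. ∎

### B.5 Proof of Theorem 3

**Lemma 3.** *In a Diophantine game there is $C_0$ such that, for all $y>0$ and $0<\varepsilon\le1$,*
$$P(S_{\tau_y}\le y+\varepsilon)\ge\exp(-C_0\varepsilon^{-\kappa-1}).$$

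*Proof.* By the pigeonhole principle, for some $1\le j_0\le\lceil u/\varepsilon\rceil$ the distance from $j_0d$ to $u\mathbb Z$ is at most $\varepsilon$. By the Diophantine condition, this distance is at least a constant times $\varepsilon^\kappa$. Taking multiples of $j_0$, we find $M=O(\varepsilon^{-\kappa-1})$ such that the points $-jd$, $0\le j\le M$, meet every closed arc of length $\varepsilon$ in $\mathbb R/u\mathbb Z$.

At time $\tau_{y-u}$ the remaining distance to $y$ is some $y'\in(0,u]$. Choose $j\le M$ such that the least $i$ with $iu-jd\ge y'$ satisfies $iu-jd\le y'+\varepsilon$. The continuation $x_-^jx_+^i$ has length $O(M)$ and produces an overshoot of at most $\varepsilon$. ∎

Let $\sigma=\tau^W$, which is a minimiser in Proposition 1.

**Step 1: an exchange.** For an open history $v$, put $w_v=Q(\sigma<\infty\mid v)$ and define its weight
$$\omega(v)=P(v)\max\{1/m,\ (1-w_v)/\delta\}\in[P(v)/m,\ P(v)/\delta].$$
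The expected remaining time at $v$ is at least $1$. By (6) with $b=0$, it is also at least $m(1-w_v)/\delta$. Two modifications of $\sigma$ are available.

- Stopping at an open $v$ lowers the mean by at least $m\omega(v)$, and raises the price by $Q(v)(1-w_v)\le\delta e^{-S(v)}\omega(v)$.
- Playing on from a terminal $v$ until the walk exceeds $S(v)$ raises the mean by $mP(v)$, and lowers the price by $\delta e^{-S(v)}P(v)$.

On a prefix-free set these effects add. Suppose $\mathcal D$ consists of terminal histories of height at most $y$, $\mathcal U$ consists of open histories of height at least $y+\varepsilon$, and $\mathcal D\cup\mathcal U$ is prefix-free. Then the optimality of $\sigma$ rules out
$$e^{-\varepsilon}\omega(\mathcal U)\le P(\mathcal D)<\omega(\mathcal U). \tag{8}$$

**Step 2: many histories at every scale.** Fix $a\in(0,1/10)$ with $Q(x)\le P(x)^{5a}$ for all $x$. Put $\varepsilon_L=(2C_0/(aL))^{1/(\kappa+1)}$, so that the bound in Lemma 3 equals $e^{-aL/2}$. From now on $L$ is large, and how large never depends on the height $y$. Consider two properties.

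- $\mathsf D(L,y)$: the terminal histories with $P(v)\le e^{-L}$ and $S(v)\le y$ have total probability at least $e^{-(1-4a)L}$.
- $\mathsf U(L,y)$: some prefix-free set of open histories with $P(v)\le e^{-L}$ and $S(v)\ge y$ has total probability at least $e^{-(1-4a)L}$.

We claim that, for every $y$, either $\mathsf D(L,y+\varepsilon_L)$ or $\mathsf U(L,y)$ holds.

Let $\mathcal V_L$ be the set of open histories at which $P(v)$ first falls to $e^{-L}$ or below. They cover the event $\{\sigma=\infty\}$, whose $Q$-probability is at least $1-w$. Each has $Q(v)\le e^{-5aL}$, so there are at least $(1-w)e^{5aL}$ of them. Hence
$$P(\mathcal V_L)\ge(1-w)\min_xP(x)\,e^{-(1-5a)L}.$$

From each $v\in\mathcal V_L$, follow the walk until its height is at least $y$ or $\sigma$ occurs. The history reached is open with height at least $y$, or terminal with height at most $y+\varepsilon_L$, unless the walk starts below $y$ and overshoots $y$ by more than $\varepsilon_L$. By Lemma 3, the first two cases have total probability at least $e^{-aL/2}P(\mathcal V_L)\ge2e^{-(1-4a)L}$. This proves the claim.

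**Step 3: matching the amounts.** Let $I_L=[e^{-(1-a)L},e^{-(1-3a)L}]$.

*(a) If $\mathsf D(L,y)$ holds, no prefix-free set $\mathcal U$ of open histories of height at least $y+\varepsilon_L$ has $P(\mathcal U)\in I_L$.*

Suppose $\mathcal U$ is such a set. From the terminal histories in $\mathsf D(L,y)$, discard those that extend a member of $\mathcal U$. The rest have probability at least $e^{-(1-4a)L}-P(\mathcal U)>\omega(\mathcal U)$. Collect them one at a time until their total first reaches $e^{-\varepsilon_L}\omega(\mathcal U)$. Each contributes at most $e^{-L}<(1-e^{-\varepsilon_L})\omega(\mathcal U)$. So (8) holds, a contradiction.

*(b) If $\mathsf U(L,y)$ holds, no terminal history $v$ of height at most $y-\varepsilon_L$ has $P(v)\in I_L$.*

Suppose $v$ is such a history. The open histories in $\mathsf U(L,y)$ are less likely than $v$, so none is a prefix of $v$. Their total weight is at least $e^{-(1-4a)L}/m>P(v)$. Collect them until their weight first exceeds $P(v)$. Each contributes at most $e^{-L}/\delta\le(e^{\varepsilon_L}-1)P(v)$. So (8) holds with $\mathcal D=\{v\}$, again a contradiction.

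**Step 4: a common threshold.** Let $b_L=\inf\{y:\mathsf D(L,y)\text{ holds}\}$. This is finite, because $S_\sigma$ is finite $P$-almost surely and $P(\mathcal V_L)>e^{-(1-4a)L}$. By the definition of $b_L$ and Step 2,
$$\mathsf D(L,b_L+\varepsilon_L)\quad\text{and}\quad\mathsf U(L,b_L-2\varepsilon_L)\quad\text{both hold.} \tag{9}$$

Suppose that $(1+a)^{-1}\le L'/L\le1+a$. The histories in $\mathsf U(L',b_{L'}-2\varepsilon_{L'})$ each have probability at most $e^{-(1-a)L}$, and their total probability is at least $e^{-(1-3a)L}$. Some subset of them therefore has probability in $I_L$. By (a), $b_{L'}-2\varepsilon_{L'}<b_L+2\varepsilon_L$. Exchanging $L$ and $L'$ gives
$$|b_L-b_{L'}|\le2\varepsilon_L+2\varepsilon_{L'}.$$
Summing along a geometric sequence of scales shows that $b_L$ converges to some $b_\star$, with $|b_L-b_\star|=O(\varepsilon_L)$.

For a long history $v$ of length $t$, define $L$ by $P(v)=e^{-(1-2a)L}$. Then $L$ is of order $t$ and $P(v)\in I_L$. If $v$ is open, (a) gives $S(v)<b_L+2\varepsilon_L$. If $v$ is terminal, (b) gives $S(v)>b_L-3\varepsilon_L$. Choose $C$ large enough to cover the finitely many short histories as well. Then, for all $t\ge1$, open histories of length $t$ lie strictly below $b_\star+\eta_t$, and terminal ones lie above $b_\star-\eta_t$.

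**Step 5: fortunes and slope.** There are open histories of arbitrarily small $Q$-probability. If $\operatorname{pr}(\sigma)<w$, stopping at one of them would improve $\sigma$. Hence $\operatorname{pr}(\sigma)=w$, and $W$ is the Doob strategy of $\sigma$ by Proposition 1. From time $t$ on, $\sigma$ stops no later than the passage to $b_\star+\eta_t$ and no earlier than the passage to $b_\star-\eta_t$. This gives the bounds on $W_t$.

For small $h>0$, define $L$ by $h=e^{-(1-2a)L}$. With $y=b_L-2\varepsilon_L$, (9) supplies a prefix-free set of open histories of height at least $y$ whose weight lies in $[(he^y-e^{-L})/\delta,\ he^y/\delta]$. Stopping at them gives
$$T(w+h)\le T(w)-\lambda_{b_\star}h+o(h).$$
With $y=b_L+\varepsilon_L$, (9) supplies terminal histories of height at most $y$ whose probability lies in $[he^y/\delta,\ he^y/\delta+e^{-L}]$. Playing on from them gives
$$T(w-h)\le T(w)+\lambda_{b_\star}h+o(h).$$
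So $T'(w)=-\lambda_{b_\star}$ whenever the derivative exists. It exists almost everywhere because $T$ is monotone. ∎

### B.6 Proof of Proposition 2

The lower bound follows from $T\ge F$ by conditioning at time $n$.

For the upper bound, fix a strategy $W$ with a finite objective. Let $w_v\in(0,1)$ be its fortunes at the histories of length $n$ on which the goal has not been reached. Call a fortune *interior* if it lies in some interval $(A(b+),A(b))$. At all other fortunes in $(0,1]$, Theorem 1 gives $T=F$.

We round as in the Shapley–Folkman lemma. If two of the $w_v$ are interior, move capital between them while keeping $\sum_vQ(v)w_v$ fixed. The sum $\sum_vP(v)F(w_v)$ is affine in the amount moved, so it does not increase in one of the two directions. Move in that direction until one fortune reaches an endpoint. Repeating this gives fortunes $w'_v$ of which at most one is interior. By Theorem 1,
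$$\sum_vP(v)T(w'_v)\le\sum_vP(v)F(w_v)+m\bigl(\max_xP(x)\bigr)^n .$$

Let $\sigma$ equal $\tau^W$ on $\{\tau^W\le n\}$, and after $v$ let it follow an optimal rule for $w'_v$. Then
$$\operatorname{pr}(\sigma)\le Q(\tau^W\le n)+\sum_vQ(v)w_v\le\mathbb E_Q[W_{\tau^W\wedge n}]\le w .$$
Its mean is $\mathbb E_P[\tau^W\wedge n]+\sum_vP(v)T(w'_v)$. Proposition 1 and an infimum over $W$ complete the proof. ∎

### B.7 Proof of Proposition 3

*Part 1.* Let $b=ku$ and $Z_t=b-S_t$. Since $u/d$ is irrational, the only history of height $b$ consists of $k$ wins. Let $w_k$ be the midpoint of $[A(b+),A(b)]$, an interval of length $\delta r^k$. Let $\sigma$ be optimal for $w_k$ and put $G=T(w_k)-F(w_k)$. By (7), both $\lambda_b(w_k-\operatorname{pr}(\sigma))$ and $\Delta_b(\sigma)$ are at most $G$.

Set $\tau=\tau_b$ if the history of $k$ wins is terminal for $\sigma$, and $\tau=\tau_{b+}$ otherwise. Let $\nu=\sigma\wedge\tau$ and $B=\{\sigma\ne\tau\}$. Then
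$$\frac{mp^k}2=\lambda_b|w_k-\operatorname{pr}(\tau)|\le G+\lambda_bQ(B)=G+\frac m\delta\,\mathbb E_P[e^{Z_\nu};B]. \tag{10}$$

By the choice of $\tau$, we have $Z_\nu\ne0$ on $B$. So on $B$, either $\sigma<\tau$ and $Z_\nu>0$, or $\tau<\sigma$ and $Z_\nu<0$. The integrand of $\Delta_b(\sigma)$ then contains $f(Z_\nu)$ or $g(Z_\nu)$, respectively. If $\varepsilon\le\min\{1,d\}$ and $|Z_\nu|\ge\varepsilon$, Lemma 2 bounds this term below by $q\varepsilon e^{Z_\nu}/2$. Hence
$$\mathbb E_P[e^{Z_\nu};B]\le\frac{2G}{q\varepsilon}+e\,P(0<|Z_t|<\varepsilon\text{ for some }t). \tag{11}$$

Take $\varepsilon=c_0((M+1)k)^{-\kappa}$ for a constant $M$, and let $k$ be large. The Diophantine condition excludes $0<|Z_t|<\varepsilon$ for $t\le Mk$. Put $\beta=\mathbb E_P[e^{-\ell/2}]<1$. By Markov's inequality, the probability in (11) is at most $\sum_{t>Mk}e^{(b+1)/2}\beta^t$, which is $o(p^k)$ if $M$ is large enough.

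Now (10) and (11) give $G\ge c\,p^kk^{-\kappa}$. Since $w_k\le e^{-ku}$, we have $p^k=e^{-\gamma ku}\ge w_k^\gamma$ and $k\le u^{-1}\log(1/w_k)$. The claim follows.

*Part 2.* We reduce from Subset Sum (Karp, 1972). Take positive integers $n_1,\dots,n_k$ with sum $s$, and an integer target $0\le n\le s$. Put $\varepsilon=1/(4s)$ and, on $\mathcal X=\{0,\dots,k\}$,
$$P(0)=\varepsilon,\quad Q(0)=1-\varepsilon,\quad P(i)=(1-\varepsilon)n_i/s,\quad Q(i)=\varepsilon n_i/s .$$
Then $\ell=\pm u$, where $e^u=(1-\varepsilon)/\varepsilon$. Let $\theta=(1-\varepsilon)n/s$ and $w=\theta e^{-u}+(1-\theta)e^{-2u}$. Then $u$ is a threshold for $w$, and $F(w)=(2-\theta)/(1-2\varepsilon)$.

A $u$-rule stops at height $u$ or $2u$, so its price is $w$ exactly when $P(S_\sigma=u)=\theta$. Let $n'$ be the sum of the $n_i$ over the outcomes on which it stops in round one. Every other way of stopping at height $u$ requires the outcome $0$ in the first two rounds. Thus
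$$P(S_\sigma=u)=(1-\varepsilon)n'/s+\xi,\qquad 0\le\xi\le2\varepsilon<(1-\varepsilon)/s,$$
and $\xi=0$ can be arranged for any choice of first-round outcomes. By Theorem 1, $T(w)\le F(w)$ if and only if some subset sums to $n$. ∎

### B.8 Proof of Theorem 4

*Part 1.* The history $x_+$ is a record, and so is $xx_+^i$ for every $x$ and all large $i$. Hence $H$ is not lattice. Let $R$ have the limiting law of the overshoot. Then
$$\mathbb E[R]=\frac{\mathbb E_P[H^2]}{2\,\mathbb E_P[H]},\qquad \mathbb E[e^{-R}]=\frac{1-\mathbb E_P[e^{-H}]}{\mathbb E_P[H]}=\frac\delta{m\mu}<1 .$$
Overshoots are bounded, so $\mu N(b)-b\to\mathbb E[R]$ and $e^bA(b)\to\delta/(m\mu)$. The right limits behave in the same way.

A threshold for $w$ therefore satisfies $b=\log(1/w)-\log(m\mu/\delta)+o(1)$. Since $N(b)\le F(w)\le N(b+)$ and $T(w)-F(w)\to0$, the expansion follows. Subtracting it from $\mu N(\log(1/w))$ gives the loss of Kelly betting.

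*Part 2.* Suppose that all values of $\ell$ lie in $u\mathbb Z$. Then $A(ku)=e^{-ku}$ and $N(ku)=ku/\mu$ for $k\ge0$, and $F$ interpolates linearly between these points. Hence $F(we^{\ell(x)})=F(w)-\ell(x)/\mu$ for $w\le e^{-u}$. By Theorem 2, for small $w$ we obtain
$$T(w)=1+\sum_xP(x)T(we^{\ell(x)}),$$
so the Kelly bet is optimal.

Conversely, suppose that it is optimal at all small fortunes. The uniqueness in Theorem 1 gives $A(b-\ell(x))=e^{\ell(x)}A(b)$ for all $x$ and all large $b$. Let $U(b)$ be the total $P$-probability of the records of height $b$. By Lemma 1, $A(b)-A(b+)=\delta e^{-b}U(b)$. It follows that $U(b\pm\ell(x))=U(b)$ for all large $b$.

Any two large points of the group generated by the values of $\ell$ can be joined by such steps, taking the upward steps first. So $U$ is constant on these points, and the constant is positive because $U(ku)>0$. Since $U$ is summable over bounded sets, the group is $h\mathbb Z$ for some $h>0$.

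The function $\psi(s)=\mathbb E_P[s^{H/h}]$ is a polynomial of degree $u/h$, and
$$\sum_{k\ge0}U(kh)s^k=\frac1{1-\psi(s)} .$$
The coefficients are eventually constant, so $(1-s)/(1-\psi(s))$ is a polynomial. This forces $u=h$.

*Part 3.* Bets to the goal are unaffordable below the fortune $r$. So if $d/u$ is not an integer, the claim follows from part 2.

Suppose that $d/u$ is an integer. Then $d\ge u$, which means $r(1-r)\ge pq$. Together with $r<p$, this forces $p>1/2$. We can therefore choose $\phi$ with
$$r/p<r+q<\phi<p+qr/p<1,$$
since $(p+qr/p)-(r+q)=(p-r)(1-q/p)>0$.

Start from $w=\phi e^{-nu}$ with $n$ large, and recall that $e^{-u}=r/p$. Then $b=nu$ is a threshold for $w$, and $T(w)=F(w)$ by Theorem 2. Every optimal strategy is thus the Doob strategy of a $b$-rule and satisfies (4).

Suppose that such a strategy uses only the two kinds of bet, and follow a run of wins. The first $n-1$ bets must be Kelly bets, since otherwise the goal would be reached below height $b$. The fortune is then $\phi r/p$.

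If the next bet is to the goal, a loss leaves
$$\frac{\phi r/p-r}{1-r}<\frac{q(r/p)^2}{1-r}=e^{-2u-d}=A\bigl((u+d)+\bigr),$$
contradicting (4).

If the next bet is the Kelly bet, a win leaves $\phi<1$ at height $b$, and play continues. The martingale property and (4) then give $\phi\le r+(1-r)A(d)=r+q$, which is also a contradiction. ∎
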